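\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\los}{L[0^{\sharp}]}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sd}{\mathbin{\triangle}}

\numberwithin{equation}{section}

\begin{document}

\title{$0^{\sharp}$, Generic Differences and Elementary End Extensions of $V_{\kappa}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Leshem's theorem that if $0^{\sharp}$ exists, then for
every uncountable cardinal $\kappa$ there is an inner model in which
$(V_{\kappa},\in)$ has no elementary end extension. The model is generated by
the pairwise differences of one generic sequence of finite sets. The forcing is
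a single Easton product, and no iteration, Suslin tree or coding is needed. We
also observe that $\kappa$ is Mahlo in this model.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the failure of $(V_{\kappa},\in)$ to have
elementary end extensions in suitable inner models.

\begin{definition}
A structure $(N,E)$ \emph{end extends} a transitive set $W$ if $(W,\in)$ is a
substructure of it and $x\mathrel{E}y\in W$ implies $x\in W$. We write
$\mathbb{E}_W$ for the class of proper elementary end extensions of $(W,\in)$,
well founded or not.
\end{definition}

Two classical theorems, from \cite{KM} and \cite{KS}, provide such extensions.

\begin{theorem}[Keisler, Morley]
Every model of ZFC whose ordinals have cofinality $\omega$ has a proper
elementary end extension.
\end{theorem}

\begin{theorem}[Keisler, Silver]
\label{KS_theorem}
If $\kappa$ is weakly compact, then $\mathbb{E}_{V_{\kappa}}\neq\emptyset$.
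\end{theorem}

In the opposite direction, Villaveces \cite{Vi} obstructed end extensions by
coding an Aronszajn tree into a model of height $\kappa$. Leshem \cite{Le}
showed that in the presence of $0^{\sharp}$ an obstruction can be found in an
inner model, however large $\kappa$ may be. We give a new proof of his result.

\begin{theorem}[Leshem]
\label{main_theorem}
Assume that $0^{\sharp}$ exists, and let $\kappa$ be an uncountable cardinal of
$V$, or just of $\los$. Then some inner model $M\subseteq\los$ of ZFC satisfies
\begin{equation}
M\models\mathbb{E}_{V_{\kappa}}=\emptyset .
\end{equation}
\end{theorem}

By Theorem \ref{KS_theorem}, $\kappa$ is not weakly compact in $M$. Our proof
applies to every $\kappa$ which is Mahlo in $L$. The restriction to uncountable
cardinals is implicit in \cite{Le}: the finite case is trivial, and every proper
elementary extension of $V_{\omega}$ is an end extension.

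The proof in \cite{Le}, the only earlier one known to us, adds Cohen sets by a
reverse Easton iteration and extracts a Suslin tree from the last of them by a
theorem of Kunen \cite{Ku}. It then makes the tree definable by a product of
collapses, and checks that the tree survives the coding. A generic for the
iteration is built in $\los$ using term forcing, coherent choices at the
indiscernibles and lifted embeddings. We replace the iteration and the coding
by one product, whose generic can be chosen independently between any two
consecutive indiscernibles. The obstruction then comes from a symmetry of this
product.

Several ideas are borrowed. The plan of working inside a generic extension of
$L$ contained in $\los$ is Leshem's, and that of losing weak compactness in an
intermediate model is Kunen's. The construction of generics from indiscernibles
goes back to Solovay (see \cite{St}). Proposition \ref{generic_prp} is its easy
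product case, as in \cite[Chapter 3]{Fr00} and \cite{Le}, and we prove it in
full. Flipping a generic beyond a given condition is a classical device
\cite{Fe}, and our differences form a coherent family of the kind studied in
\cite{To}. The use of an outright definable family of partial witnesses is in
the spirit of \cite{EH}. What we believe to be new is the model defined by
\eqref{def_A} and the proof of Proposition \ref{end_prp}.

\section{Main Theorem}

We shall add a generic sequence $G$ of finite sets and keep only the differences
between its terms. The resulting model contains all proper initial segments of
$G$, and these witness a first order property of its $V_{\kappa}$. An end
extension would give a single witness of length $\kappa$, which symmetry rules
out.

In this section the words \emph{inaccessible}, \emph{Mahlo} and \emph{generic}
refer to $L$ unless another model is named. We work in $\los$. Apart from basic
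forcing theory, we use only the following facts about the class $I$ of Silver
indiscernibles \cite[Chapter 18]{Je}.
\begin{itemize}
\item[(I1)] $I$ is closed and unbounded, it contains all uncountable cardinals,
and its members are Mahlo.
\item[(I2)] If $\theta$ is a limit point of $I$, then every element of
$L_{\theta}$ is definable in $L_{\theta}$ from finitely many members of
$I\cap\theta$.
\end{itemize}

\begin{definition}
For ordinals $\lambda\le\mu$, let $P_{\lambda,\mu}$ be the set of functions
$p\in L$ such that
\begin{itemize}
\item[1.] $\dom p\subseteq[\lambda,\mu)$, and $\dom p\cap\nu$ is bounded in $\nu$
for every inaccessible $\nu$;
\item[2.] $p(\alpha)$ is a finite subset of $\alpha$ for every $\alpha\in\dom p$.
\end{itemize}
The order is reverse inclusion. We write $P_{\mu}$ for $P_{0,\mu}$.
\end{definition}

We identify a generic filter with its union, a total function on $[\lambda,\mu)$.
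Clearly $P_{\mu}\cong P_{\lambda}\times P_{\lambda,\mu}$, and in $L$ the forcing
$P_{\lambda,\mu}$ is closed under unions of chains of size at most
$\max(\lambda,\omega)$. If $\lambda$ is inaccessible, then
$P_{\lambda}=\bigcup_{\xi<\lambda}P_{\xi}\subseteq L_{\lambda}$. We recall the
two usual properties of Easton products.

\begin{lemma}
\label{easton_lemma}
\begin{itemize}
\item[1.] If $\lambda\le\mu$ is inaccessible and $G$ is $P_{\mu}$-generic, then
every subset of $L_{\lambda}$ in $L[G]$ is $\tau^{G\res\lambda}$ for some
$P_{\lambda}$-name $\tau\in L$ with $\tau\subseteq L_{\lambda}$.
\item[2.] If $\mu$ is Mahlo, then every maximal antichain $D\in L$ of $P_{\mu}$ is
contained in $P_{\lambda}$ for some $\lambda<\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
1. We have $L[G]=L[G\res[\lambda,\mu)][G\res\lambda]$. So the given set has a
$P_{\lambda}$-name $\tau\subseteq L_{\lambda}$ in $L[G\res[\lambda,\mu)]$, and
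$\tau\in L$ by the closure of $P_{\lambda,\mu}$.

2. As $\mu$ is Mahlo, there is an inaccessible $\lambda<\mu$ such that each
element of $P_{\lambda}$ is compatible with an element of $D\cap P_{\lambda}$. If
$p\in D$, then $p\res\lambda$ is compatible with some $d\in D\cap P_{\lambda}$.
Hence so is $p$, and $p=d$.
\end{proof}

\begin{proposition}
\label{generic_prp}
For every ordinal $\kappa$, $\los$ contains a $P_{\kappa}$-generic.
\end{proposition}

\begin{proof}
Initial segments of generics are generic, so we may assume $\kappa\in I$.

Let $i<j$ be consecutive members of $I\cup\{0\}$. Let $j=j_0<j_1<\cdots$ be the
first $\omega$ members of $I$ above $i$, and $\theta$ their supremum. Let $H_n$
be the set of elements definable in $L_{\theta}$ from parameters in
$(i+1)\cup\{j_0,\dots,j_n\}$. Then $H_n\in L$, and its size in $L$ is
$\max(i,\omega)$. By closure, every condition in $P_{i,j}$ has an extension
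lying in all the dense open subsets of $P_{i,j}$ which belong to $H_n$. Taking
such extensions successively for $n=0,1,\dots$, we get conditions
$p_0\subseteq p_1\subseteq\cdots$. By (I2), $\bigcup_nH_n=L_{\theta}$, and this
set contains all constructible subsets of $P_{i,j}$. So $g_i=\bigcup_np_n$ is
$P_{i,j}$-generic.

Choose such a $g_i$ for each $i<\kappa$ in $I\cup\{0\}$, and let $G$ be their
union. We show by induction on $j\in I$, $j\le\kappa$, that $G\res j$ is
$P_j$-generic. For $j=\min I$ we have $G\res j=g_0$.

Suppose that $j$ is the next indiscernible after $i\in I$. By closure, $L[g_i]$
has no new subsets of $P_i$. So $G\res i$ is generic over $L[g_i]$, and $G\res j$
is generic by the product lemma.

Suppose that $j$ is a limit point of $I$. By Lemma \ref{easton_lemma}(2), a
maximal antichain of $P_j$ in $L$ is a maximal antichain of $P_i$ for some
$i\in I\cap j$. So $G\res i$ extends one of its members.
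\end{proof}

Now fix a Mahlo cardinal $\kappa$. By (I1), this covers every $\kappa$ in Theorem
\ref{main_theorem}. Let $G\in\los$ be $P_{\kappa}$-generic. Writing $\sd$ for
symmetric difference, put
\begin{equation}
\label{def_A}
A(\alpha,\beta)=G(\alpha)\sd\bigl(G(\beta)\cap\alpha\bigr)
\qquad(\alpha<\beta<\kappa).
\end{equation}
Our model is
\[
M=L[A].
\]
Since $A\subseteq L_{\kappa}$, we have $A\in M\subseteq L[G]$. In $L[G]$ the
cardinal $\kappa$ is regular by Lemma \ref{easton_lemma}(2), and a strong limit
by Lemma \ref{easton_lemma}(1). So it is inaccessible in $M$, and
$W=V_{\kappa}^M$ is a model of ZFC with $L^W=L_{\kappa}$. Theorem
\ref{main_theorem} now follows from the next proposition.

\begin{proposition}
\label{end_prp}
$M\models\mathbb{E}_{V_{\kappa}}=\emptyset$.
\end{proposition}

\begin{proof}
Let $\varphi(b,\alpha)$ be the following formula of set theory:
\begin{quote}
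for every $\lambda<\alpha$ which is inaccessible in $L$, every subset of
$L_{\lambda}$ belongs to $L[b\cap L_{\lambda}]$.
\end{quote}

\begin{claim}
\label{local_claim}
If $\alpha<\kappa$, then $G\res\alpha\in W$ and
$W\models\varphi(G\res\alpha,\alpha)$.
\end{claim}

\begin{proof}
For $\xi<\alpha$ we have $G(\xi)=A(\xi,\alpha)\sd(G(\alpha)\cap\xi)$. Thus
$G\res\alpha$ is computed from $A$ and the finite set $G(\alpha)$, so it belongs
to $W$. Let $\lambda<\alpha$ be inaccessible. Then
$(G\res\alpha)\cap L_{\lambda}=G\res\lambda$. By Lemma \ref{easton_lemma}(1),
every subset of $L_{\lambda}$ in $W$ is $\tau^{G\res\lambda}$ for some
$\tau\in L_{\kappa}$. So it belongs to $L[G\res\lambda]$ as computed in $W$.
\end{proof}

\begin{claim}
\label{global_claim}
If $B\in M$ and $B\subseteq L_{\kappa}$, then
$G\res\lambda\notin L[B\cap L_{\lambda}]$ for some inaccessible $\lambda<\kappa$.
\end{claim}

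\begin{proof}
For $\gamma<\kappa$ define
\[
G_{\gamma}(\alpha)=G(\alpha)\sd\bigl(\{\gamma\}\cap\alpha\bigr)
\qquad(\alpha<\kappa).
\]
Applied to conditions, this operation is an automorphism of $P_{\kappa}$ in $L$,
so $G_{\gamma}$ is generic. Moreover $G_{\gamma}$ gives the same function $A$ as
$G$, because the two changes cancel in \eqref{def_A}.

Let $B$ be the $\eta$-th element in the canonical well ordering of $L[A]$. Let
$\dot A$ name the function obtained from the generic by \eqref{def_A}, and let
$\dot B$ name the $\eta$-th element of $L[\dot A]$. Then $\dot B^{G}=B$, and
$\dot B^{G_{\gamma}}=B$ for every $\gamma$.

In $L$, choose for each $x\in L_{\kappa}$ a maximal antichain $D_x$ of conditions
deciding $\check x\in\dot B$. By Lemma \ref{easton_lemma}(2) and the Mahloness of
$\kappa$, there is an inaccessible $\lambda<\kappa$ such that
$D_x\subseteq P_{\lambda}$ for all $x\in L_{\lambda}$. Then
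\[
\dot b=\{(\check x,p): x\in L_{\lambda},\ p\in D_x,\ p\Vdash\check x\in\dot B\}
\]
is a $P_{\lambda}$-name. Its value under $G\res\lambda$, and under every
$G_{\gamma}\res\lambda$, is $B\cap L_{\lambda}$.

Suppose that $G\res\lambda$ belongs to $L[B\cap L_{\lambda}]$, say as its
$\zeta$-th element. Then some $p\subseteq G\res\lambda$ forces in $P_{\lambda}$
that the generic function is the $\zeta$-th element of $L[\dot b]$. Take
$\gamma<\lambda$ with $\dom p\subseteq\gamma$. Then also
$p\subseteq G_{\gamma}\res\lambda$, so $G_{\gamma}\res\lambda$ too is the
$\zeta$-th element of $L[B\cap L_{\lambda}]$. This is impossible, since
$G_{\gamma}$ and $G$ differ at $\gamma+1$.
\end{proof}

Suppose now that $(N,E)\in M$ is a proper elementary end extension of $W$. Let $a$
be the rank in $N$ of an element of $N\setminus W$. As every $V_{\alpha}^W$ with
$\alpha<\kappa$ gains no new elements, $a$ lies above all $\alpha<\kappa$. By
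Claim \ref{local_claim} and elementarity, there is $b\in N$ with
$N\models\varphi(b,a)$. The set
\[
B=\{x\in L_{\kappa}: x\mathrel{E}b\}
\]
belongs to $M$. Let $\lambda$ be given for $B$ by Claim \ref{global_claim}.

The set $b\cap L_{\lambda}$ computed in $N$ is an $E$-element of
$\mathcal{P}(L_{\lambda})^W$. So it lies in $W$, and equals $B\cap L_{\lambda}$.
Since $G\res\lambda\in W$ is a subset of $L_{\lambda}$, the formula
$\varphi(b,a)$ gives
\[
N\models G\res\lambda\in L[B\cap L_{\lambda}].
\]
Both parameters are in $W$, so the same statement holds in $W$. That is,
$G\res\lambda\in L_{\kappa}[B\cap L_{\lambda}]$, contrary to the choice of
$\lambda$.
\end{proof}

\section{Mahloness in the inner model}

Leshem \cite[Section 3]{Le} showed that a limit cardinal of $\los$ of uncountable
cofinality is Mahlo in all proper inner models of $\los$. For the model above,
Mahloness can be seen directly and with no assumption on $\kappa$ beyond that of
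Section 2. This is not needed for Theorem \ref{main_theorem}.

\begin{lemma}
The cardinal $\kappa$ is Mahlo in $M$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $\lambda<\kappa$ which in $L$ are inaccessible limits of
inaccessibles. It is stationary in $L$, and remains so in $L[G]$ because
$P_{\kappa}$ is $\kappa$-c.c. Let $\lambda\in S$, and let $\mu<\lambda$ be
inaccessible in $L$. By closure, $\lambda$ has cofinality greater than $\mu$ in
$L[G\res[\mu,\kappa)]$. Forcing further with $P_{\mu}$, which has size $\mu$,
preserves this. As $\mu$ can be taken arbitrarily large below $\lambda$, it
follows that $\lambda$ is regular in $L[G]$. Hence $\kappa$ is Mahlo in $L[G]$,
and so in $M$.
\end{proof}

As in \cite{Le}, the model $M$ depends on $\kappa$. For the problem of which
large cardinals can be absent altogether from an inner model omitting
$0^{\sharp}$, see \cite[Section 3]{Le} and \cite{Fr02}.

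\end{document}
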